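\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sch}{\mathcal S}

\begin{document}

\title[Limit laws at the edge of chaos]{Limit Laws for Sums of Logistic Iterates at the Edge of Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sums of iterates of the logistic map, in the stationary regime, at the Feigenbaum parameter and along the band-merging parameters. We prove that no scaling yields a heavy-tailed $q$-Gaussian limit, which disproves a conjecture of Tirnakli, Beck and Tsallis. In the conjectured scaling the limit is normal, and below a sharp threshold the sums have log-normal size. We also identify the exact power law that bounds the tails uniformly on the way to the normal limit.
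\end{abstract}
\maketitle

\section{Ergodic sums at the edge of chaos}\label{sec:1}

The central limit theorem (CLT) is classical for expanding interval maps, and it holds for the logistic map $f(x)=1-ax^2$ at many chaotic parameters. It fails at the accumulation point $a_\infty=1.401155\ldots$ of the period doubling cascade, where the attractor is a Cantor set carrying an adding machine. Tirnakli, Beck and Tsallis \cite{TBT07} found numerically that near $a_\infty$ the centered sums
$$S_N(x)=\sum_{j=0}^{N-1}\big(f^j(x)-\langle x\rangle\big)$$
appear to follow a \emph{$q$-Gaussian} law with $q\approx1.75$. For $1<q<3$ this law has, up to scale, a density proportional to $(1+y^2)^{-1/(q-1)}$, so its tails decay like $t^{-(3-q)/(q-1)}$. In \cite{TTB09} they sharpened the conjecture. Let $a-a_\infty$ be of order $(4.669\ldots)^{-n}$, so that the attractor has about $2^n$ bands, discard a long transient, and take $N$ of order $4^n$. Then the rescaled sums should converge to a $q$-Gaussian as $n\to\infty$. They fitted $q=1.68$ and $q=1.70$ and asked for a proof.

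Further numerical support was reported by Afsar and Tirnakli \cite{AT13}. On the other hand, Grassberger \cite{Gra09} simulated the sums at the band-merging parameters. He confirmed the heavy tails, but found systematic deviations and regarded the fit as a coincidence. Diaz-Ruelas, Fuentes and Robledo \cite{FR10, DFR14} argued, heuristically and numerically, that the histograms show a crossover from a multiscale distribution to a normal one. We know of no rigorous result on the joint limit $a\to a_\infty$, $N\to\infty$.

Our approach is to renormalize the observable together with the map. This splits $S_N$ exactly into a \emph{geometric} term and a \emph{diffusive} term. The first is a coboundary whose size is the width of the band containing $x$. That width is governed by independent binary digits and is asymptotically log-normal. The second is an ergodic sum of a uniformly expanding map and is asymptotically normal. The main work is to compare their exponential rates, and to show that neither term is made smaller by cancellations.

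We code the attractor by Feigenbaum's presentation functions \cite{Fei88} and use its thermodynamic description from \cite{VSK84, LM85}. A binomial model for the widths of the bands appears in \cite{FR10}. Our estimates on inverse branches are in the tradition of Epstein \cite{Eps86}. The hyperbolicity of renormalization and the first digits of Feigenbaum's scaling constant are quoted from \cite{Lan82, Lyu99}. All other numerical inequalities in the proofs can be checked with a pocket calculator.

Let $2=a_0>a_1>\cdots$ be the band-merging parameters (see Definition~\ref{def:ren}). They approach $a_\infty$ at the rate required by the conjecture. For $a=a_n$, $n\leqslant\infty$, we choose $x$ according to the natural invariant measure $\mu$ on the attractor, and $\langle x\rangle$ is its mean. The first theorem rules out $q$-Gaussians for every choice of $N$ and every normalization (see Theorem~\ref{theo:all}).

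\begin{theoremA}
Consider any sequence of pairs $(a_n,N)$ with $n\to\infty$ or $n=\infty$. Every non-degenerate limit law of the affinely normalized sums $S_N$ is the law of the sum of a bounded variable and a, possibly degenerate, normal variable. In particular it is not a $q$-Gaussian with $q>1$.
\end{theoremA}

Heavy tails are observed when $N$ is a multiple of the number of bands. For such $N$ there is a sharp transition, and it takes place well before $4^n$ (see Theorem~\ref{theo:threshold}). Write $\sigma_n^2=\lim_{N\to\infty}N^{-1}\int S_N^2\,d\mu$, and let $Z$ be a standard normal variable.

\begin{theoremB}
There are constants $2<\lambda<4$ and $s>0$ with the following property. Let $a=a_n$, let $N$ be a multiple of $2^n$, and suppose that
$$\frac{\log N-n\log\lambda}{2s\sqrt n}\longrightarrow t\in[-\infty,\infty]\qquad(n\to\infty).$$
If $t=\infty$, then $S_N/(\sigma_n\sqrt N)$ converges in law to $Z$. If $t<\infty$, then no affine normalization of $S_N$ has a non-degenerate limit, while $\log|S_N|$, suitably centered and divided by $s\sqrt n$, converges in law to $\max(Z,t)$.
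\end{theoremB}

So the limit in the conjectured scaling is normal. Nevertheless rare wide bands leave a power law in the tails (see Theorem~\ref{theo:tails}).

\begin{theoremC}
Let $a=a_n$ and let $N\asymp4^n$ be a multiple of $2^n$. Then $Y_n=S_N/(\sigma_n\sqrt N)$ converges in law to $Z$. There is a constant $0<\kappa<\infty$, determined by the fixed point of renormalization, such that for $p>0$
$$\sup_n\,\sup_{t>0}\ t^p\,\mu(|Y_n|>t)<\infty\quad\Longleftrightarrow\quad p\leqslant\kappa .$$
\end{theoremC}

The $q$-Gaussian with tail exponent $\kappa$ has $q=(\kappa+3)/(\kappa+1)$. A non-rigorous evaluation gives $q\approx1.67$, close to the fitted values (see Remark~\ref{rem:final}). The normal limit also holds for uniformly distributed initial points, as used in the simulations, after a transient of typical length (see Corollary~\ref{cor:leb}). We do not treat parameters other than $a_n$ and $a_\infty$, nor sums that include the transient.

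\textbf{Structure of the paper.}
Section~\ref{sec:2} introduces the renormalizations, bounds their inverse branches and describes the measure $\mu$. In Section~\ref{sec:3} we renormalize the observable and decompose $S_N$. The diffusive and the geometric term are studied in Sections~\ref{sec:4} and~\ref{sec:5}. Theorems A, B and C are deduced in Section~\ref{sec:6}.

\section{Notations and definitions}\label{sec:2}

The constants implied by $\lesssim$ and $\asymp$ do not depend on $n$, on $N$ or on the level of renormalization. In moment estimates they may depend on the order $p$. Convergence in law is denoted by $\Rightarrow$, and $\Sch$ is the Schwarzian derivative.

\subsection{Renormalization}

\begin{definition}[Band-merging parameters]\label{def:ren}
Let $f:[-1,1]\to[-1,1]$ be even and decreasing on $[0,1]$, with $f(0)=1$, and put $\ell=-f(1)$. The map is \emph{renormalizable} if $0<\ell\leqslant f(\ell)$ and $f(f(\ell))\leqslant\ell$. Its renormalization is $Rf(x)=-\ell^{-1}f(f(\ell x))$. We denote by $a_n$ the parameter for which $f(x)=1-ax^2$ is $n$ times renormalizable with $R^nf(1)=-1$, and by $a_\infty$ the one for which it is infinitely renormalizable.
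\end{definition}

From now on $a=a_n$ with $1\leqslant n\leqslant\infty$. We write $f_k=R^kf$ and $\ell_k=-f_k(1)$, leaving the dependence on $n$ implicit. Thus $\ell_n=1$ if $n<\infty$. If $n=\infty$, conditions such as $k<n-1$ hold for all $k$, and quantities such as $\theta^{n-k}$ are zero.

\begin{theorem}[\cite{Lan82, Lyu99}]\label{theo:ren}
The operator $R$ has an analytic fixed point $g$ with $g''(0)\neq0$, $g'\ne0$ on $(0,1]$ and $\ell_*:=-g(1)=0.3995\ldots$. There are $K\in\mathbb N$, $0<\theta<1$ and a complex neighborhood of $[-1,1]$ on which
$$|f_k-g|\lesssim\theta^k+\theta^{n-k},\qquad K\leqslant k\leqslant n-K.$$
\end{theorem}

The estimate is the standard consequence of the hyperbolicity of $g$ (see \cite[\S1.2]{Lyu99}). The quadratic family crosses the stable manifold transversally at $a_\infty$, and the unstable manifold crosses the hybrid class of $1-2x^2$ transversally. By the inclination lemma, $f_k$ stays close to $g$ for $K\leqslant k\leqslant n-K$. There its stable coordinate is $O(\theta^k)$ and its unstable coordinate is $O(\theta^{n-k})$.

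\subsection{Inverse branches}
Define functions on $[-1,1]$ by $V_0(y)=(1-y)/a$ and, for $k<n$,
$$F_k(y)=\sqrt{V_k(-\ell_ky)},\qquad V_{k+1}=\ell_k^{-2}\,V_k\circ F_k.$$
By induction $V_k'<0$ and $V_k(f_k(x))=x^2$. In particular $V_k(1)=0$ and $V_k(-\ell_k)=1$. The map $F_k$ is increasing and $F_k(1)=1$. Moreover $F_k(-1)\geqslant\ell_k$, because $f_k(F_k(-1))=\ell_k\leqslant f_k(\ell_k)$. The maps $T_{k,0}=F_k$ and $T_{k,1}(y)=-\ell_ky$ therefore send $[-1,1]$ into $[\ell_k,1]$ and $[-\ell_k,\ell_k]$ respectively, and they satisfy
\begin{equation}\label{eq:conj}
f_k\circ T_{k,0}=T_{k,1},\qquad f_k\circ T_{k,1}=T_{k,0}\circ f_{k+1}.
\end{equation}
Set
$$\nu_k=-\frac{V_k''}{V_k'},\quad \eta_k=-\frac{F_k''}{F_k'},\quad Q_k=\frac{F_k'}{F_k},\quad D_k=\frac{F_k'}{\ell_k},\quad P_\ell(y)=\frac{\ell}{2(1+\ell y)}.$$
When $k$ is fixed we drop it from $\ell,F,\eta,Q,D$ and write $x=-\ell y$. The chain rule gives
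\begin{gather}
Q(y)=\frac{\ell\,|V_k'(x)|}{2V_k(x)},\qquad \eta(y)=Q(y)-\ell\nu_k(x),\qquad \nu_{k+1}=\ell D\cdot\nu_k\circ F+\eta,\label{eq:nonlin}\\
\Sch F(y)=\ell^2\,\Sch V_k(x)+\tfrac32Q(y)^2,\qquad \Sch V_{k+1}=\ell^2D^2\cdot(\Sch V_k)\circ F+\Sch F.\label{eq:schw}
\end{gather}

\begin{proposition}\label{prop:shape}
For $k<n$ we have $0.33\leqslant\ell_k\leqslant0.55$ and, on $[-1,1]$,
$$0\leqslant\eta_k\leqslant P_{\ell_k},\qquad 0\leqslant\nu_{k+1}\leqslant P_{\ell_k},\qquad D_k\leqslant\tfrac34.$$
If $k<n-1$, then $\ell_k\leqslant4/9$.
\end{proposition}

\begin{proof}
By \eqref{eq:schw}, $\Sch V_k\geqslant0$ for all $k$. Hence $\nu_k$ is nonincreasing and $|V_k'|^{-1/2}$ is concave.

We first record what follows if $\nu_k\geqslant0$, that is, if $V_k$ is convex. For $t\geqslant x$ we then have $|V_k'(x)|\,(1+\nu_k(x)(t-x)/2)^{-2}\leqslant|V_k'(t)|\leqslant|V_k'(x)|$. Integration over $[x,1]$ gives the first part of
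\begin{equation}\label{eq:V}
\frac1{1-x}\leqslant\frac{|V_k'(x)|}{V_k(x)}\leqslant\frac1{1-x}+\frac{\nu_k(x)}2,\qquad V_k(x)\leqslant\frac{1-x}{1+\ell_k}\quad(-\ell_k\leqslant x<1),
\end{equation}
and the second part is convexity. Let $k<n$ and put $E=1+(1-x)\nu_k(x)/2$, where $x=-\ell y$. Then \eqref{eq:V} yields
\begin{equation}\label{eq:QD}
\begin{gathered}
P_\ell\leqslant Q\leqslant EP_\ell=P_\ell+\frac{\ell\nu_k(x)}4,\qquad F^2\leqslant\frac{1+\ell y}{1+\ell},\\
D=\frac{FQ}{\ell}\leqslant\frac{E}{2\sqrt{(1+\ell y)(1+\ell)}}.
\end{gathered}
\end{equation}
In particular $\ell^2\leqslant F(-1)^2\leqslant(1-\ell)/(1+\ell)$, which forces $\ell_k\leqslant0.55$. Next let $z=f_k(\ell)$. Then $V_k(z)=\ell^2$, $V_k(\ell\ell_{k+1})=z^2$ and $\ell\ell_{k+1}\leqslant z$. Since $V_k(t)/(1-t)$ is nonincreasing,
$$\ell^2(1-\ell\ell_{k+1})\leqslant z^2(1-z)\leqslant\tfrac4{27}.$$
Therefore $\ell_{k+1}\leqslant0.55$ implies $\ell_k\leqslant4/9$.

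Now we argue by induction, starting from $\nu_0=0$. Let $k<n$ and suppose that $0\leqslant\nu_j\leqslant P_{\ell_{j-1}}$ for $1\leqslant j\leqslant k$. By the above $\ell_k\leqslant0.55$ and, if $k\geqslant1$, $\ell_{k-1}\leqslant4/9$. Thus
\begin{equation}\label{eq:nu}
\nu_k(t)\leqslant\frac2{4t+9}.
\end{equation}
For $|x|\leqslant0.55$ this gives $(1-x)\nu_k(x)\leqslant1/2$. Hence $\ell\nu_k(x)\leqslant P_\ell\leqslant Q$, so that $\eta\geqslant0$ and $\nu_{k+1}\geqslant\eta\geqslant0$. Also $E\leqslant5/4$, so $D\leqslant\frac58(1-0.55^2)^{-1/2}<\frac34$. As $F(y)\geqslant\ell\geqslant x$, we get from \eqref{eq:nonlin} and \eqref{eq:QD}
$$\nu_{k+1}(y)\leqslant\tfrac34\ell\nu_k(x)+P_\ell(y)+\tfrac14\ell\nu_k(x)-\ell\nu_k(x)=P_\ell(y).$$
This completes the induction.

It remains to bound $m=\inf_k\ell_k$ from below. Suppose that $\ell=\ell_k\leqslant1/3$. By \eqref{eq:nu},
$$1=V_k(-\ell)\leqslant|V_k'(1)|\int_{-\ell}^1\sqrt{\frac{13}{4t+9}}\,dt\leqslant\frac{|V_k'(1)|\,(1+\ell)}{0.88}.$$
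With $z$ as above, $\ell^2=V_k(z)\geqslant|V_k'(1)|(1-z^2)/2$, and $1-z^2\geqslant\ell(1+\ell_{k+1})/(1+\ell)$ by \eqref{eq:V}. Hence $\ell(1+\ell)^2\geqslant0.44\,(1+m)$. If $m<1/3$, it follows that $m(1+m)\geqslant0.44$, and so $m\geqslant0.33$.
\end{proof}

In particular $1\lesssim|T_{k,i}'|\leqslant0.55$ and $|T_{k,i}''/T_{k,i}'|\leqslant1$. So compositions of these maps have uniformly bounded distortion. We also have $|V_k'|\asymp1$. The recursion \eqref{eq:schw} for $\Sch V_k$ has a bounded inhomogeneous term and a linear part of norm at most $0.55^2(1+\frac9{16})<\frac12$. The same is then true of the differentiated recursion. Hence $V_k$ and $F_k$ are uniformly bounded in $C^4[-1,1]$.

We mark by a star the objects associated with $g$. Theorem~\ref{theo:ren}, the inverse function theorem and these uniform bounds give
\begin{equation}\label{eq:close}
|\ell_k-\ell_*|+\|F_k-F_*\|_{C^4}+\|V_{k+1}-V_*\|_{C^4}\lesssim\theta^k+\theta^{n-k},\qquad 0\leqslant k<n.
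\end{equation}
Taking $n=\infty$ and $k\to\infty$, we see that \eqref{eq:conj}--\eqref{eq:nu} and Proposition~\ref{prop:shape} hold for the starred objects too.

\subsection{The invariant measure}

\begin{proposition}\label{prop:top}
Let $n<\infty$. The substitution $y=\sin(\pi t/2)$ conjugates $f_n$ to a map $\hat f$ of $[-1,1]$ with two full branches. The inverse branches $\zeta$ satisfy $|\zeta'|\leqslant2^{-1/2}$, and $\log|\zeta'|$ is Lipschitz, uniformly in $n$.
\end{proposition}

\begin{proof}
The inverse branches of $f_n$ are $\pm\sqrt{V_n}$. Therefore
$$|\zeta'(t)|^2=\frac14\cdot\frac{(1-y)|V_n'(y)|}{V_n(y)}\cdot\frac{(1+y)|V_n'(y)|}{1-V_n(y)}.$$
The middle factor is at most $1+\nu_n(-1)<2$ by \eqref{eq:V}, and the last is at most $1$ by convexity. They are the ratios of $|V_n'(y)|$ to the averages of $|V_n'|$ over $[y,1]$ and over $[-1,y]$. Since $\nu_n$ is bounded, their logarithms are uniformly Lipschitz.
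\end{proof}

We use the following standard facts on such maps, with constants that depend only on the expansion and distortion bounds (see \cite[Section 2]{KKM19}). The map $\hat f$ has an invariant density $\asymp1$. Its transfer operator $\mathcal L$ with respect to the invariant measure satisfies, for some $\theta_1<1$,
\begin{equation}\label{eq:gap}
\|\mathcal L^jh\|_{\rm Lip}\lesssim\theta_1^j\,\|h\|_{\rm Lip}\qquad\text{for all Lipschitz $h$ of mean zero.}
\end{equation}
Let $\hat\mu$ be the corresponding invariant probability of $f_n$.

\begin{definition}[The stationary model]
Let $\omega_0,\omega_1,\ldots$ be independent and uniform on $\{0,1\}$. If $n<\infty$, let $X_n$ be independent of them, with law $\hat\mu$. Define
$$X_k=T_{k,\omega_k}(X_{k+1})\quad(k<n),\qquad \Lambda_k=\prod_{j<k}|T_{j,\omega_j}'(X_{j+1})|\quad(k\leqslant n).$$
For $n=\infty$ the first relation determines all $X_k\in[-1,1]$ by contraction. Let $\mu$ be the law of $X_0$.
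\end{definition}

Let $\tau$ be the transformation that adds $1$, with carry, to the binary string $(\omega_j)_{j<n}$. If $n<\infty$ and the string overflows, $\tau$ also replaces $X_n$ by $f_n(X_n)$. It preserves the probability $\PP$. Put $e_k=\omega_0\cdots\omega_{k-1}$, with $e_0=1$. By \eqref{eq:conj},
\begin{equation}\label{eq:tau}
X_k\circ\tau=f_k(X_k)\ \text{ if }e_k=1,\qquad X_k\circ\tau=X_k\ \text{ if }e_k=0.
\end{equation}
So $\mu$ is $f$-invariant, and in the same way the law of $X_k$ is $f_k$-invariant. For $n<\infty$, $\mu$ is the absolutely continuous invariant measure. It lives on the $2^n$ \emph{bands} $T_\omega[-1,1]$, where $T_\omega=T_{0,\omega_0}\circ\cdots\circ T_{n-1,\omega_{n-1}}$, and the band of $X_0$ has width $\asymp\Lambda_n$. For $n=\infty$, $\mu$ is the unique invariant measure on the Cantor attractor. We write $S_N$ for $S_N(X_0)$.

Define $X_k^*$ and $\Lambda_k^*$ from the same digits and the starred maps. Then $\log\Lambda_k^*$ is the $k$-th ergodic sum, over the Bernoulli shift, of the H\"older function $\psi(\omega)=\log|T_{*,\omega_0}'(X_1^*)|$. Differentiating $V_*=\ell_*^{-2}V_*\circ F_*$ at $1$ shows that
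\begin{equation}\label{eq:D1}
D_*(1)=\ell_*.
\end{equation}
Thus $\psi\leqslant\log\ell_*$, and $\psi$ takes the different values $\log\ell_*$ and $2\log\ell_*$ at the two fixed points of the shift. So it is not cohomologous to a constant. Put
$$r(0)=e^{\EE\psi},\qquad r(p)=\exp\frac{\operatorname{Pressure}(p\psi)-\log2}{p}\quad(p>0).$$
By the thermodynamic formalism \cite[Chapters 3 and 4]{PP90}, there is $s>0$ with
\begin{equation}\label{eq:thermo}
\frac{\log\Lambda_k^*-k\log r(0)}{s\sqrt k}\Rightarrow Z,\qquad \EE(\Lambda_k^*)^p\asymp r(p)^{pk}.
\end{equation}
The pressure is smooth and strictly convex in $p$. Hence $r$ is continuous and strictly increasing on $[0,\infty)$, and $r(p)\to\ell_*$ as $p\to\infty$.

\section{Renormalization of the observable}\label{sec:3}

By \eqref{eq:conj}, two steps of $f_k$ turn an observable $\varphi$ into $\varphi(F(y))+\varphi(-\ell y)$. We may subtract from this any multiple of
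$$y^2-V_{k+1}(y)=V_{k+1}(f_{k+1}(y))-V_{k+1}(y),$$
which is a coboundary. Choosing the multiple that cancels the second derivative at $0$ produces an invariant cone. In terms of $v=\varphi'$, put for $k<n$
$$A_kv(y)=v(-\ell y)-D(y)\,v(F(y)),$$
and for $k<n-1$
$$\gamma_k(v)=\frac{(A_kv)'(0)}{2-V_{k+1}''(0)},\qquad M_kv(y)=A_kv(y)-\gamma_k(v)\big(2y-V_{k+1}'(y)\big).$$
The denominator is larger than $1.8$ by the bounds below. Let $\Phi_kv=M_kv/M_kv(0)$.

\begin{definition}
Let $\mathcal K(L,\epsilon_+,\epsilon_-)$ be the set of $v\in C^2[-L,1]$ with $v(0)=1$, $v'(0)=0$,
$$-\epsilon_+\leqslant v''\leqslant0\ \text{ on }[0,1],\qquad -\epsilon_-\leqslant v''\leqslant0\ \text{ on }[-L,0].$$
Put $\mathcal K_{\rm I}=\mathcal K(4/9,\,0.85,\,0.98)$ and $\mathcal K_{\rm II}=\mathcal K(0.4,\,0.35,\,0.42)$.
\end{definition}

\begin{proposition}\label{prop:cone}
\emph{(I)} If $k<n-1$ and $v\in\mathcal K_{\rm I}$, then $0.432\leqslant M_kv(0)\leqslant1$ and $\Phi_kv\in\mathcal K_{\rm I}$.

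\emph{(II)} If $v\in\mathcal K_{\rm II}$, then $M_*v(0)\geqslant0.481$ and $\Phi_*v\in\mathcal K_{\rm II}$.
\end{proposition}

\begin{proof}
Let $(l,L)=(0.33,\,4/9)$ in case (I) and $(l,L)=(0.399,\,0.4)$ in case (II), where all levels are to be read as starred. Then $l\leqslant\ell\leqslant L$, $\ell_{k+1}\geqslant l$, and $\nu_k,\nu_{k+1},\eta\leqslant P_L$.

We bound the coefficients on $[y_0,1]$, using the subscript $+$ for $y_0=0$ and the subscript $-$ for $y_0=-L$. The functions $Q$, $D$ and $|V_{k+1}'|$ are nonincreasing, and $E\leqslant1+L/4$ at $y_0$. So \eqref{eq:V} and \eqref{eq:QD} give
$$\eta,\nu_{k+1}\leqslant P_\pm:=P_L(y_0),\qquad Q\leqslant Q_\pm:=(1+L/4)P_L(y_0),$$
$$D\leqslant D_\pm:=\frac{1+L/4}{2\sqrt{(1+ly_0)(1+l)}},\qquad |V_{k+1}'|\leqslant W_\pm:=\frac{1+L/4}{(1+l)\sqrt{1+Ly_0}}.$$
For the last bound we applied \eqref{eq:V} at $0$ and integrated $\nu_{k+1}\leqslant P_L$ over $[y_0,0]$.

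Suppose that $L^2(1+D_-^2)\Sigma+\frac32Q_-^2\leqslant\Sigma$. Then \eqref{eq:schw} shows that $\Sch V_k,\Sch V_{k+1}\leqslant\Sigma$ on $[-L,1]$, by induction in case (I) and by taking the supremum in case (II). Now $D''=D(\Sch F+\frac32\eta^2)$ and $V_{k+1}'''=V_{k+1}'(\Sch V_{k+1}+\frac32\nu_{k+1}^2)$. As $Q\geqslant\ell D$, we obtain
$$\tfrac32\ell^2D^3\leqslant D''\leqslant B_\pm:=D_\pm\big(L^2\Sigma+\tfrac32Q_\pm^2+\tfrac32P_\pm^2\big),$$
$$0\leqslant-V_{k+1}'''\leqslant C_\pm:=W_\pm\big(\Sigma+\tfrac32P_\pm^2\big).$$
Rounded upwards, the values are as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
 & $P_\pm$ & $Q_\pm$ & $D_\pm$ & $W_\pm$ & $\Sigma$ & $B_\pm$ & $C_\pm$\\ \hline
(I), $+$ & 0.223 & 0.247 & 0.482 & 0.836 & 0.191 & 0.099 & 0.223\\
(I), $-$ & 0.277 & 0.308 & 0.522 & 0.933 & 0.191 & 0.155 & 0.286\\
(II), $+$ & 0.200 & 0.220 & 0.466 & 0.787 & 0.130 & 0.072 & 0.150\\
(II), $-$ & 0.239 & 0.262 & 0.508 & 0.858 & 0.130 & 0.107 & 0.186
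\end{tabular}
\end{center}
By \eqref{eq:nu}, $E\leqslant6/5$ for $x\geqslant-4/9$. So in both cases
\begin{equation}\label{eq:DF}
\ell DF=QF^2\leqslant\frac{E\ell}{2(1+\ell)}\leqslant0.185.
\end{equation}

Let $v\in\mathcal K(L,\epsilon_+,\epsilon_-)$. Then $1-\epsilon_+/2\leqslant v(F)\leqslant1$ and $0\leqslant-v'(F)\leqslant\epsilon_+F$. Since $D'=-\eta D$ and $v'(0)=0$,
\begin{equation}\label{eq:M}
\begin{aligned}
(A_kv)'(0)&=\big[\eta D\,v(F)-\ell D^2v'(F)\big]_{y=0},\\
M_kv(0)&=v(0)-D(0)\,v(F(0))-\gamma_k(v)\,|V_{k+1}'(0)|,\\
(M_kv)''&=\ell^2v''(-\ell y)-\big[D''v(F)+\ell^2D^3v''(F)\big]\\
&\qquad+3\ell\eta D^2v'(F)+\gamma_k(v)V_{k+1}'''.
\end{aligned}
\end{equation}
The first two lines give
$$0\leqslant\gamma_k(v)\leqslant\Gamma:=\frac{D_+(P_++0.185\,\epsilon_+)}{2-P_+W_+},\qquad 1\geqslant M_kv(0)\geqslant\alpha_0:=1-D_+-\Gamma W_+.$$
The bracket in the formula for $(M_kv)''$ is nonnegative, because $\frac32(1-\epsilon_+/2)\geqslant\epsilon_+$. Hence $(M_kv)''\leqslant0$. On $[0,1]$ and on $[-L,0]$ respectively,
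$$-(M_kv)''\leqslant R_\pm:=L^2\epsilon_\mp+B_\pm+0.555\,P_\pm D_\pm\epsilon_++\Gamma C_\pm.$$
In case (I) we find $\Gamma\leqslant0.102$, $\alpha_0\geqslant0.432$, $R_+\leqslant0.367$ and $R_-\leqslant0.421$. In case (II) we find $\Gamma\leqslant0.067$, $\alpha_0\geqslant0.481$, $R_+\leqslant0.168$ and $R_-\leqslant0.200$. In both cases $R_\pm\leqslant\alpha_0\epsilon_\pm$, as required.
\end{proof}

The next proposition provides the rate of the diffusive term and compares it with the rate $r(0)$ of a typical band. For $w\in C^2[-0.4,1]$ with $w(0)=w'(0)=0$, let $\|w\|=\sup|w''|$.

\begin{proposition}\label{prop:rho}
The map $\Phi_*$ has a unique fixed point $v_*\in\mathcal K_{\rm II}$, and $\|\Phi_*v-v_*\|\leqslant0.95\,\|v-v_*\|$ for all $v\in\mathcal K_{\rm I}$. The number $\rho=\ell_*M_*v_*(0)$ satisfies
\begin{equation}\label{eq:order}
\rho<r(0)<\sqrt2\,\rho<\ell_*.
\end{equation}
\end{proposition}

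\begin{proof}
Let $v\in\mathcal K_{\rm I}\cup\mathcal K_{\rm II}$, $\tilde v\in\mathcal K_{\rm II}$ and $w=v-\tilde v$. Then $|w'(F)|\leqslant F\|w\|$ and $|w(F)|\leqslant F^2\|w\|/2$, where $F\leqslant1$ and $F(0)^2/2\leqslant0.358$. The identities \eqref{eq:M} apply to $w$. With \eqref{eq:DF} and the values of case (II) they give
$$|\gamma_*(w)|\leqslant0.065\,\|w\|,\qquad|M_*w(0)|\leqslant0.218\,\|w\|,\qquad|(M_*w)''|\leqslant0.314\,\|w\|.$$
Moreover $M_*v(0)\geqslant0.432$, as the estimates of case (I) also hold for the starred objects. Therefore
$$\|\Phi_*v-\Phi_*\tilde v\|=\frac{\|M_*w-M_*w(0)\,\Phi_*\tilde v\|}{M_*v(0)}\leqslant\frac{0.314+0.42\cdot0.218}{0.432}\,\|w\|\leqslant0.95\,\|w\|.$$
The first statement follows from the contraction principle.

We now omit the star from $\ell$, $D$, $F$ and $\eta$. Put $\alpha=M_*v_*(0)$ and $\bar D=\exp\EE\log D(X_0^*)$. Then $\rho=\ell\alpha$ and $r(0)=\ell\sqrt{\bar D}$, so \eqref{eq:order} says that $\alpha^2<\bar D<2\alpha^2<1$. By \eqref{eq:nonlin}, \eqref{eq:QD} and Proposition~\ref{prop:shape},
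$$P_\ell(y)-\ell P_\ell(-\ell y)\leqslant\eta(y)\leqslant P_\ell(y).$$
We integrate these inequalities, using $\eta=-D'/D\geqslant0$ and \eqref{eq:D1}. This yields
$$D(0)\geqslant\ell\sqrt{(1+\ell)(1-\ell^2)}\geqslant0.432,\qquad 0.399\leqslant D(y)\leqslant0.4\sqrt{\frac{1.4}{1+0.4y}}.$$
Since $v_*(F(0))\geqslant1-0.35\cdot0.358\geqslant0.874$, we get $\alpha\leqslant1-0.432\cdot0.874<0.623$. Hence $\alpha^2<0.399\leqslant\bar D$ and $2\alpha^2<1$.

Always $X_0^*\geqslant-0.4$, so $D(X_0^*)\leqslant0.52$. If $\omega_0=\omega_1=1$, then $X_0^*\geqslant-0.064$ and $D(X_0^*)\leqslant0.48$. If $\omega_0=0$, then $X_0^*\geqslant F(-0.4)\geqslant1-1.4\cdot0.4\cdot0.52>0.7$ and $D(X_0^*)\leqslant0.42$. Thus $\bar D^4\leqslant0.52\cdot0.48\cdot0.42^2<0.46^4$, whereas $2\alpha^2\geqslant2\cdot0.481^2>0.46$.
\end{proof}

\begin{definition}[Renormalized observables]
Let $\varphi_0(x)=x-\langle x\rangle$. For $k<n$ define on $[-1,1]$
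$$\varphi_{k+1}(y)=\varphi_k(F_k(y))+\varphi_k(-\ell_ky)-c_k\big(y^2-V_{k+1}(y)\big),$$
where $c_k=-\ell_k\gamma_k(\varphi_k')$ for $k<n-1$, and $c_{n-1}=0$.
\end{definition}

\begin{proposition}\label{prop:phi}
We have $\EE\varphi_k(X_k)=0$, $\|\varphi_k\|_{C^1}\lesssim\rho^k$ and $|c_k|\lesssim\rho^k$. If $n<\infty$, the values of $\varphi_n$ at the two fixed points of $f_n$ differ by $\gtrsim\rho^n$.
\end{proposition}

\begin{proof}
Coboundaries have mean zero. So $\EE\varphi_{k+1}(X_{k+1})=2\,\EE\varphi_k(X_k)$, and all these means vanish.

For $k<n-1$ we have $\varphi_{k+1}'=-\ell_kM_k\varphi_k'$. Since $\varphi_0'=1$, Proposition~\ref{prop:cone} shows that $v_k=\varphi_k'/\varphi_k'(0)$ lies in $\mathcal K_{\rm I}$ for all $k<n$. These functions are uniformly bounded in $C^3[-4/9,1]$. Indeed, differentiating \eqref{eq:M} gives
$$|(M_kv_k)'''|\leqslant\ell^3(1+D_-^4)\sup|v_k'''|+O(1),$$
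and $\ell^3(1+D_-^4)<0.1$, while $M_kv_k(0)\geqslant0.432$. Hence \eqref{eq:close} and Proposition~\ref{prop:rho} imply
$$\|v_{k+1}-v_*\|\leqslant0.95\,\|v_k-v_*\|+O(\theta^k+\theta^{n-k}),\qquad k<n-1.$$
It follows that $\sum_{k<n}\|v_k-v_*\|\lesssim1$, and then that $\sum_{k<n-1}|\ell_kM_kv_k(0)-\rho|\lesssim1$. The factors $\ell_kM_kv_k(0)$ are bounded away from zero, so
$$|\varphi_k'(0)|=\prod_{j<k}\ell_jM_jv_j(0)\asymp\rho^k,\qquad k<n.$$
This gives $|c_k|\lesssim\rho^k$. For $k<n-1$, the function $\varphi_{k+1}'$ on $[-1,1]$ involves $\varphi_k'$ on $[-4/9,1]$ only. So $|\varphi_k'|\lesssim\rho^k$ on $[-1,1]$ for $k<n$, and then also for $k=n$. As $\varphi_k$ has mean zero, $|\varphi_k|\lesssim\rho^k$ as well.

Let $n<\infty$. The fixed points of $f_n$ are $-1$ and some $z>0$. From $z^2=V_n(z)\leqslant(1-z)/2$ we get $z\leqslant1/2$. For $-1\leqslant y\leqslant1/2$ the point $-\ell_{n-1}y$ lies in $[-0.275,0.55]$, where $v_{n-1}\geqslant0.85$. Since $v_{n-1}\leqslant1$ on $[0,1]$ and $D_{n-1}\leqslant3/4$, we have $A_{n-1}v_{n-1}(y)\geqslant0.1$. Thus $|\varphi_n'|\gtrsim\rho^n$ between the two fixed points.
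\end{proof}

\begin{theorem}\label{theo:dec}
Let $u=\sum_{k<n}u_k$, where $u_k=\omega_k\,\varphi_k(F_k(X_{k+1}))+c_kV_{k+1}(X_{k+1})$. Then $|u|\lesssim1$ and
$$S_N=U_N+G_N,\qquad U_N=u\circ\tau^N-u,\qquad G_N=\sum_{j<m(\omega)}\varphi_n(f_n^jX_n).$$
Here $m(\omega)=\big\lfloor2^{-n}\big(N+\sum_{j<n}\omega_j2^j\big)\big\rfloor$, and $G_N=0$ if $n=\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:phi}, $|u_k|\lesssim\rho^k$. We claim that
$$e_k\,\varphi_k(X_k)=e_{k+1}\,\varphi_{k+1}(X_{k+1})+u_k\circ\tau-u_k.$$
Write $y=X_{k+1}$ and use \eqref{eq:tau}. If $e_k=0$, both sides vanish. If $e_k=1$ and $\omega_k=0$, then $\tau$ changes $\omega_k$ to $1$ and keeps $y$, so both sides equal $\varphi_k(F_k(y))$. If $e_{k+1}=1$, then $\tau$ changes $\omega_k$ to $0$ and $y$ to $f_{k+1}(y)$. The right side becomes
$$\varphi_{k+1}(y)+c_k\big(y^2-V_{k+1}(y)\big)-\varphi_k(F_k(y))=\varphi_k(-\ell_ky),$$
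which is the left side.

Summing over $k$ gives $\varphi_0(X_0)=e_n\varphi_n(X_n)+u\circ\tau-u$, without the first term if $n=\infty$. Now sum along $N$ steps of $\tau$. The string overflows exactly $m(\omega)$ times.
\end{proof}

\section{A CLT for the diffusive term}\label{sec:4}

Since $U_N$ is bounded, $\sigma_\infty=0$, and for finite $n$ only $G_N$ contributes to $\sigma_n$. The map and the observable in $G_N$ both vary with $n$, so we need a CLT for arrays.

\begin{proposition}\label{prop:G}
For $n<\infty$ the limit $\sigma_n^2=\lim_{N\to\infty}N^{-1}\EE S_N^2$ exists, and
$$\sigma_n\asymp(\rho/\sqrt2)^n,\qquad \EE|G_N|^p\lesssim\big(\sigma_n\sqrt N+\rho^n\big)^p\quad(p>0).$$
Along any sequence of pairs $(n,N)$ with $N/2^n\to\infty$ we have $G_N/(\sigma_n\sqrt N)\Rightarrow Z$.
\end{proposition}

\begin{proof}
The functions $h(t)=\rho^{-n}\varphi_n(\sin(\pi t/2))$ have mean zero and are uniformly Lipschitz. Following Gordin \cite{Gor69}, put $w=\sum_{j\geqslant1}\mathcal L^jh$ and $\xi=h+w-w\circ\hat f$. Then $\mathcal L\xi=0$. By \eqref{eq:gap} and Proposition~\ref{prop:top}, $w$ and $\xi$ have uniformly bounded Lipschitz norms. With $m=\lfloor N/2^n\rfloor$,
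$$\rho^{-n}G_N=\sum_{j<m}\xi\circ\hat f^j+O(1).$$
Read in reverse order, the summands are bounded martingale differences. So $\sigma_n^2=2^{-n}\rho^{2n}\,\EE\xi^2$.

At the fixed points of $\hat f$ we have $\xi=h$. Hence $\sup|\xi|\gtrsim1$ by Proposition~\ref{prop:phi}. As $\xi$ is uniformly Lipschitz and the invariant density is bounded below, $\EE\xi^2\asymp1$. This proves the estimate for $\sigma_n$, and Azuma's inequality gives the moment bound.

By \eqref{eq:gap}, the variance of $m^{-1}\sum_{j<m}\xi^2\circ\hat f^j$ is $O(1/m)$. So, as $m\to\infty$, the martingale differences $\xi\circ\hat f^j/\sqrt{m\,\EE\xi^2}$ tend to zero uniformly, and the sum of their squares tends to $1$ in probability. Under these conditions their sum converges in law to $Z$ \cite[Theorem 2.3]{McL74}.
\end{proof}

\section{A CLT for the size of the geometric term}\label{sec:5}

In the rest of the paper $k=k(n,N)$ is the largest integer such that $k\leqslant n$ and $2^k$ divides $N$. Then $\tau^N$ leaves $\omega_0,\ldots,\omega_{k-1}$ unchanged. We write $X_j'=X_j\circ\tau^N$, so that $X_0'=f^N(X_0)$.

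\begin{proposition}\label{prop:U}
\emph{(a)} We have $\Lambda_j\asymp\Lambda_j^*$ for $j\leqslant n$. In particular, as $k\to\infty$,
$$\frac{\log\Lambda_k-k\log r(0)}{s\sqrt k}\Rightarrow Z.$$

\emph{(b)} We have $|U_N|+\rho^k\lesssim\sum_{j=0}^k\rho^j\Lambda_k/\Lambda_j$. The family of all variables $(|U_N|+\rho^k)/\Lambda_k$ is tight.

\emph{(c)} We have $|X_0'-X_0|\asymp\Lambda_k|X_k'-X_k|$, and $\PP(|X_k'-X_k|\leqslant\delta)\lesssim\sqrt\delta$ for $\delta>0$.
\end{proposition}

\begin{proof}
(a) By \eqref{eq:close}, $|X_j-X_j^*|\leqslant0.55\,|X_{j+1}-X_{j+1}^*|+O(\theta^j+\theta^{n-j})$ for $j<n$. Hence $\sum_j|X_j-X_j^*|\lesssim1$. Another application of \eqref{eq:close} gives $|\log\Lambda_j-\log\Lambda_j^*|\lesssim1$. Now use \eqref{eq:thermo}.

(b) For $j\leqslant k$, the points $X_j$ and $X_j'$ are the images of $X_k$ and $X_k'$ under the same composition of branches. By bounded distortion,
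\begin{equation}\label{eq:dist}
|X_j'-X_j|\asymp\frac{\Lambda_k}{\Lambda_j}\,|X_k'-X_k|.
\end{equation}
For $j<k$ the digit $\omega_j$ is unchanged, so $|u_j\circ\tau^N-u_j|\lesssim\rho^j|X_{j+1}'-X_{j+1}|$. The terms with $j\geqslant k$ contribute $O(\rho^k)$ in total. This proves the inequality. By (a), the quotient is $\lesssim\sum_{j\geqslant0}\rho^j/\Lambda_j^*$. This series converges almost surely by the ergodic theorem, since $\rho<r(0)$.

(c) The first claim is \eqref{eq:dist} with $j=0$. Suppose that $k<n$. Then $\tau^N$ changes $\omega_k$, so $X_k$ and $X_k'$ lie on opposite sides of $\ell_k$. Therefore
$$|X_k'-X_k|\geqslant|X_k-\ell_k|\gtrsim1+X_{k+1}.$$
If $k+1<n$, then $X_{k+1}\geqslant-0.55$. If $k+1=n$, then $\PP(1+X_n\leqslant\delta)\lesssim\sqrt\delta$, because the invariant density of $\hat f$ is bounded.

Suppose that $k=n$. Then $X_n'=f_n^m(X_n)$ with $m=N/2^n\geqslant1$. Each inverse branch $\zeta$ of $\hat f^m$ has $|\zeta'|\leqslant2^{-1/2}$, so $\{t:|t-\zeta(t)|\leqslant\epsilon\}$ has length $O(\epsilon)$. By bounded distortion, $\{t:|\hat f^m(t)-t|\leqslant\epsilon\}$ has measure $O(\epsilon)$. It remains to note that $|\sin(\pi t/2)-\sin(\pi t'/2)|\gtrsim|t-t'|^2$ on $[-1,1]$.
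\end{proof}

The matching lower bound holds for the whole sum and for every centering. It comes from comparing the sums that start at several consecutive points of one orbit.

\begin{proposition}\label{prop:anti}
For every $\epsilon>0$ there are $\delta>0$ and $k_0\in\mathbb N$ such that
$$\PP\big(|S_N-b|\leqslant\delta\Lambda_k\big)\leqslant\epsilon$$
for all $b\in\mathbb R$ and all pairs $(n,N)$ with $k\geqslant k_0$.
\end{proposition}

\begin{proof}
Fix an integer $J\geqslant2/\epsilon$ and put $H_j=\sum_{i<j}f^i$. Then $S_N\circ f^j-S_N=H_j\circ f^N-H_j$. So for $0\leqslant i<j<J$,
\begin{equation}\label{eq:shift}
S_N\circ\tau^j-S_N\circ\tau^i=(H_j-H_i)'(z_{ij})\,(X_0'-X_0),
\end{equation}
where $|z_{ij}-X_0|\leqslant|X_0'-X_0|\leqslant2\cdot0.55^k$. Each $(H_j-H_i)'$ is a polynomial of degree less than $2^J$ whose leading coefficient has modulus at least $1$. At distance at least $\delta_1<1$ from its complex roots, its modulus is at least $\delta_1^{2^J}$.

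Let $m\leqslant k$. The $2^m$ intervals $T_{0,\omega_0}\circ\cdots\circ T_{m-1,\omega_{m-1}}[-1,1]$ have disjoint interiors and lengths at least $c^m$, for a constant $c>0$. An interval shorter than $c^m$ meets at most two of them, so its $\mu$-measure is at most $2^{1-m}$. Take $\delta_1=c^m/5$. Outside an event of probability $J^22^{J+1-m}$, the point $X_0$ is then at distance at least $2\delta_1$ from all the roots. Outside an event of probability $J2^{-m}$, the maps $\tau^j$ with $j<J$ change only $\omega_0,\ldots,\omega_{m-1}$. In that case $\Lambda_k\circ\tau^j\leqslant C^m\Lambda_k$, for a constant $C$.

Choose $m$ large, and then $k_0\geqslant m$ with $2\cdot0.55^{k_0}\leqslant\delta_1$. By \eqref{eq:shift} and Proposition~\ref{prop:U}(c), there is $\delta_2>0$, depending only on $\epsilon$, such that with probability at least $1-\epsilon/2$
$$|S_N\circ\tau^j-S_N\circ\tau^i|\geqslant\delta_2\Lambda_k\quad(i<j<J),\qquad\Lambda_k\circ\tau^j\leqslant C^m\Lambda_k\quad(j<J).$$
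Let $\delta=\delta_2/(3C^m)$ and $\mathcal E=\{|S_N-b|\leqslant\delta\Lambda_k\}$. When the last inequalities hold, at most one of the events $\tau^{-j}\mathcal E$, $0\leqslant j<J$, occurs. As $\tau$ preserves $\PP$, we conclude that $J\,\PP(\mathcal E)\leqslant1+J\epsilon/2$.
\end{proof}

\section{Applications: Limit laws and tails}\label{sec:6}

All limits in this section are taken along a sequence of pairs $(n,N)$ with $n\to\infty$, where the value $n=\infty$ is allowed. We put $d=\sigma_n\sqrt N$ and $\log0=-\infty$. For finite $n$ we have $d\asymp\rho^n(N/2^n)^{1/2}$.

\begin{theorem}\label{theo:threshold}
Suppose that $k\to\infty$ and
$$\frac{\log d-k\log r(0)}{s\sqrt k}\longrightarrow t\in[-\infty,\infty].$$
If $t=\infty$, then $S_N/d\Rightarrow Z$. If $t<\infty$, then
\begin{equation}\label{eq:lognormal}
\frac{\log|S_N|-k\log r(0)}{s\sqrt k}\Rightarrow\max(Z,t),
\end{equation}
and there are no sequences $b\in\mathbb R$, $B>0$ for which $(S_N-b)/B$ has a non-degenerate limit law.
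\end{theorem}

\begin{proof}
If $t>-\infty$, then eventually $n<\infty$. Moreover $N/2^n\to\infty$, because $\rho^n\leqslant\rho^k$ and $\rho<r(0)$. So $G_N/d\Rightarrow Z$ by Proposition~\ref{prop:G}. If $t=\infty$, then also $U_N/d\to0$ in probability by Proposition~\ref{prop:U}. This proves the first claim.

Let $t<\infty$ and put $\Theta=\max(\Lambda_k,d)$. Propositions~\ref{prop:G} and~\ref{prop:U}(b) show that $|S_N|/\Theta$ is tight. We claim that $\Theta/|S_N|$ is bounded in probability too. By Proposition~\ref{prop:anti}, this is true of $\Lambda_k/|S_N|$. That suffices if $t=-\infty$, since then $\PP(d\leqslant\Lambda_k)\to1$.

Suppose that $t$ is finite. For large $K$, the inequalities
$$|G_N|\geqslant d/K,\qquad|U_N|\leqslant K\Lambda_k,\qquad|S_N|\geqslant\Lambda_k/K$$
eventually hold with probability close to one. They imply $d\leqslant K(|S_N|+|U_N|)\leqslant K(1+K^2)|S_N|$, which proves the claim. Thus $\log|S_N|-\log\Theta$ is bounded in probability, and \eqref{eq:lognormal} follows from Proposition~\ref{prop:U}(a).

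Finally, suppose that $(S_N-b)/B$ converges in law. By Proposition~\ref{prop:anti}, $\Lambda_k/B$ is bounded in probability. Since $Z$ is unbounded above, Proposition~\ref{prop:U}(a) forces $(\log B-k\log r(0))/\sqrt k\to\infty$. By \eqref{eq:lognormal}, $S_N/B\to0$ in probability. So the limit is degenerate.
\end{proof}

Theorem B is the case $k=n$, with $\lambda=2(r(0)/\rho)^2$. Indeed, $\log d-n\log r(0)=\frac12(\log N-n\log\lambda)+O(1)$, and $2<\lambda<4$ by \eqref{eq:order}.

\begin{theorem}\label{theo:all}
Suppose that $(S_N-b)/B$ converges in law to a non-degenerate variable $Y$. Then $Y$ has the law of the sum of a bounded variable and a, possibly degenerate, normal variable. In particular $\EE e^{cY^2}<\infty$ for some $c>0$. If $k$ is unbounded, then $Y$ is normal.
\end{theorem}

\begin{proof}
We may pass to subsequences. If $k$ is unbounded, we can arrange that Theorem~\ref{theo:threshold} applies. Then necessarily $t=\infty$, and $Y$ is normal by the convergence of types theorem.

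Otherwise we may assume that $k$ is constant and that $d\to d_0\in[0,\infty]$. If $d_0>0$, then $N/2^n\to\infty$ and $G_N/d\Rightarrow Z$. If $d_0=0$, then $G_N\to0$ in probability. Recall that $|U_N|\lesssim1$. So for $d_0=\infty$ we get $S_N/d\Rightarrow Z$, and $Y$ is normal.

For $d_0<\infty$, a subsequence of $(U_N,G_N)$ converges in law to some $(U,G)$, with $U$ bounded and $G$ normal of variance $d_0^2$. If $U+G$ were constant, then $X_0'-X_0=S_N\circ\tau-S_N$ would tend to zero in probability. This contradicts Proposition~\ref{prop:U}(c), as $\Lambda_k$ is bounded below for fixed $k$. By convergence of types, $Y$ has the law of an affine image of $U+G$.
\end{proof}

By \eqref{eq:order} and the monotonicity of $r$, there is a unique $0<\kappa<\infty$ with
$$r(\kappa)=\sqrt2\,\rho.$$

\begin{theorem}\label{theo:tails}
Let $N\asymp4^n$ be a multiple of $2^n$, and put $Y_n=S_N/d$. Then $Y_n\Rightarrow Z$ and, for every $p>0$,
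\begin{equation}\label{eq:moments}
\EE|Y_n|^p\asymp1+\Big(\frac{r(p)}{r(\kappa)}\Big)^{pn}.
\end{equation}
Moreover, $\sup_n\sup_{t>0}t^p\,\PP(|Y_n|>t)$ is finite if and only if $p\leqslant\kappa$.
\end{theorem}

\begin{proof}
Here $k=n$ and $d\asymp(\sqrt2\rho)^n=r(\kappa)^n$. Since $r(\kappa)>r(0)$, Theorem~\ref{theo:threshold} gives $Y_n\Rightarrow Z$. In particular $\EE|Y_n|^p\gtrsim1$.

By Proposition~\ref{prop:G}, $\EE|G_N|^p\lesssim d^p$. By Proposition~\ref{prop:U}(a) and \eqref{eq:thermo}, $\EE(\Lambda_n/\Lambda_j)^p\asymp r(p)^{p(n-j)}$. We sum the bound of Proposition~\ref{prop:U}(b), using Minkowski's inequality if $p\geqslant1$ and the subadditivity of $t^p$ if $p<1$. As $\rho<r(p)$, this gives $\EE|U_N|^p\lesssim r(p)^{pn}$.

In the other direction, $X_0'-X_0=S_N\circ\tau-S_N$. The variable $X_n'-X_n$ depends only on $X_n$, so it is independent of $\Lambda_n^*$. By Proposition~\ref{prop:U},
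$$\EE|S_N|^p\gtrsim\EE|X_0'-X_0|^p\asymp\EE(\Lambda_n^*)^p\;\EE|X_n'-X_n|^p\gtrsim r(p)^{pn}.$$
This proves \eqref{eq:moments}.

For $p\leqslant\kappa$ the supremum is finite by Markov's inequality. If it were finite for some $p>\kappa$, the moments of order $(p+\kappa)/2$ would be bounded, contrary to \eqref{eq:moments}.
\end{proof}

In simulations one draws $x$ uniformly from $[-1,1]$ and discards the first $N_0$ iterates. The normal limit persists for all $N_0$ outside a set whose upper density tends to zero as $n\to\infty$.

\begin{corollary}\label{cor:leb}
Let $N$ be as in Theorem~\ref{theo:tails} and let $x$ be uniform on $[-1,1]$. Let $\Delta_n(N_0)$ be the Kolmogorov distance between the laws of $S_N(f^{N_0}x)/d$ and $Z$. Then
$$\lim_{n\to\infty}\ \limsup_{T\to\infty}\ \frac1T\sum_{N_0<T}\Delta_n(N_0)=0.$$
\end{corollary}

\begin{proof}
Fix $n$. The critical orbit of $f$ lands on a repelling cycle, so all cycles are repelling by Singer's theorem \cite{Sin78}. Let $j<n$. An orbit of $f_j$ that avoids the images of $T_{j,0}$ and $T_{j,1}$ stays, after one step, in the gap between them. There $f_j$ is monotone, so the orbit converges to a cycle and must be preperiodic. By \eqref{eq:conj} and induction on $j$, all but countably many points of $[-1,1]$ eventually enter the bands.

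Identify the strings $\omega\in\{0,1\}^n$ with the residues modulo $2^n$. An absolutely continuous measure on the bands has the form $\sum_\omega(T_\omega)_*(h_\omega\hat\mu)$. The map $f$ permutes the bands cyclically, and each full turn applies the transfer operator of $f_n$ to every $h_\omega$. By \eqref{eq:gap} and approximation, the iterates of $h_\omega$ converge in $L^1(\hat\mu)$ to its mean. So there is a probability vector $(p_\omega)$ such that the law of $f^{N_0}x$ differs from
$$\sum_\omega p_{\omega-N_0}\,(T_\omega)_*\hat\mu$$
by $o(1)$ in total variation, as $N_0\to\infty$.

Let $\Delta_n'(\omega)$ be the Kolmogorov distance between the law of $Y_n$ given $\omega$ and the law of $Z$. Then $\Delta_n(N_0)\leqslant\sum_\omega p_{\omega-N_0}\Delta_n'(\omega)+o(1)$. Hence the upper limit in the statement is at most $\EE\Delta_n'$. This tends to zero as $n\to\infty$, because $G_N$ is independent of $\omega$, $G_N/d\Rightarrow Z$, and $U_N/d\to0$ in probability.
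\end{proof}

\begin{remark}\label{rem:final}
(1) Expansions over the short cycles of the two starred branches give the approximate values
$$\rho\approx0.218,\qquad r(0)\approx0.262,\qquad r(2)\approx0.309.$$
Thus $\lambda\approx2.9$, $\kappa\approx2.0$ and $(\kappa+3)/(\kappa+1)\approx1.67$. These values are not rigorous and are not used in any proof. The last one should be compared with the fits $q=1.68$ and $q=1.70$ in \cite{TTB09}.

(2) In the scaling $N=4^n$, the diffusive term exceeds a typical geometric term by a factor of order $(\sqrt2\rho/r(0))^n\approx1.18^n$. For $n\leqslant9$, the range of \cite{TTB09}, the number $1.18^n$ is smaller than $5$. This suggests why the normal limit was not seen there.
\end{remark}

\end{document}
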